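\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\data}{\mathsf{data}}
\newcommand{\loc}{\mathrm{loc}}
\allowdisplaybreaks

\begin{document}
\title[Failure of the self-improving property]{Failure of the self-improving property for nonlocal $p$-Laplacian and double phase equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $p\neq2$ and $sp>1$ the regularity theory of the fractional $p$-Laplacian, and of nonlocal double phase operators with VMO coefficients, does not extend to distributional solutions. Every bounded Lipschitz function is a uniform limit of H\"older continuous distributional solutions with the same exterior values. These solutions have infinite energy in every ball and gain no differentiability at all. Thus Weyl's lemma, uniqueness and the maximum principle fail. Calder\'on--Zygmund estimates for data in divergence form fail as well, even for smooth solutions. We also prove that the H\"older exponent at which regularity is restored lies strictly between $\frac{sp-1}{p-1}$ and $s$, and we find its limit as $p\to2$.

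\medskip
\noindent\textbf{Key words:} Fractional $p$-Laplacian, nonlocal double phase operators, self-improving property, very weak solutions, convex integration.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35R11, 35B65, 35A02, 35D30.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the nonlocal problem
\begin{equation*}
\LL_{a,b}\,u=f\quad\text{in }\Omega. \tag{$\mathcal P$}\label{P}
\end{equation*}
Here $\Omega\subset\R^N$ is a bounded open set, $N\ge2$, $f\in L^\infty(\Omega)$, and, with $[X]^{p-1}=|X|^{p-2}X$,
\[
\LL_{a,b}\,u(x)=2\,\mathrm{P.V.}\int_{\R^N}\left(a(x,y)\frac{[u(x)-u(y)]^{p-1}}{|x-y|^{N+sp}}+b(x,y)\frac{[u(x)-u(y)]^{q-1}}{|x-y|^{N+tq}}\right)dy .
\]
The exponents satisfy
\begin{equation}\label{exponents}
1<p\le q<\infty,\qquad 0<t<s<1,\qquad tq\le sp .
\end{equation}
The choice $a\equiv1$, $b\equiv0$ gives the fractional $p$-Laplacian $(-\Delta_p)^s$, which is the main example.

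Regularity theory for \eqref{P} starts from the energy space $W^{s,p}$, but the equation makes sense for rougher functions. Against a smooth test function, all integrals converge absolutely once $u$ is bounded and locally H\"older continuous with an exponent larger than
\[
h:=\frac{sp-1}{p-1}<s .
\]
We ask whether such solutions are automatically regular, that is, whether the self-improving property of \eqref{P} reaches down to the level at which the equation is defined. For the fractional Laplacian it does, by Weyl's lemma. We prove that it does not for any $p\ne2$ with $sp>1$.

Let us recall what is known for energy solutions. H\"older continuity was proved by Di Castro, Kuusi and Palatucci \cite{DKP}, and explicit exponents were found by Brasco, Lindgren and Schikorra \cite{BLS}. Gradient regularity was obtained recently by Giovagnoli, Jesus and Silvestre \cite{GJS} for $2\le p<2/(1-s)$; see also \cite{Z,FZ} for the singular and the double phase cases. For Calder\'on--Zygmund estimates we refer to \cite{DN,BDLM,SS}. Kuusi, Mingione and Sire \cite{KMS1} showed that energy solutions of equations with measurable coefficients gain both integrability and differentiability, and Scott and Mengesha \cite{SM} extended this to double phase operators. Our starting point is the work of Byun, Kim and Kumar \cite{BKK}. They localized this self-improving property, with a view to Calder\'on--Zygmund theory, and used it to prove higher H\"older continuity for \eqref{P} with VMO coefficients.

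Much less is known below the energy space. For the $p$-Laplacian, Iwaniec and Sbordone \cite{IS} and Lewis \cite{L} proved that distributional solutions in $W^{1,p-\varepsilon}$ have finite energy when $\varepsilon$ is small. The conjecture of \cite{IS} that this persists down to $W^{1,\max\{1,p-1\}}$ was disproved by Colombo and Tione \cite{CT}, whose theorem is the closest predecessor of ours; see \cite{S2} for consequences for Calder\'on--Zygmund estimates. They use laminates and piecewise affine maps. These tools are not available for \eqref{P}, where changing $u$ anywhere changes the equation everywhere. In the nonlocal setting, Schikorra \cite{S1} proved the positive result for solutions slightly less differentiable than $W^{s,p}$. The measure data theory of \cite{KMS2} works with distributional solutions that have an additional approximation property. We know of no earlier example of a continuous distributional solution of $(-\Delta_p)^su=0$ that is not an energy solution.

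We impose the following conditions on the measurable coefficients:
\begin{itemize}
\item[(A1)] $a(x,y)=a(y,x)$ and $b(x,y)=b(y,x)$;
\item[(A2)] $\Lambda^{-1}\le a\le\Lambda$ and $0\le b\le\Lambda$ for some $\Lambda\ge1$;
\item[(A3)] $a$ is VMO along the diagonal, that is,
\[
\nu_a(r):=\sup_B\fint_B\fint_B|a-(a)_B|\,dxdy\longrightarrow0\quad\text{as }r\to0,
\]
where $B\subset\Omega$ runs over balls of radius at most $r$ and $(a)_B$ is the mean of $a$ over $B\times B$.
\end{itemize}
We write $\data=(N,s,t,p,q,\Lambda)$.

\begin{Definition}[Distributional solution]\label{def}
Let $\alpha>\max\{h,0\}$. A function $u\in L^\infty(\R^N)\cap C^\alpha_\loc(\Omega)$ is a distributional solution to \eqref{P} if, for all $\phi\in C_c^\infty(\Omega)$,
\[
\iint\left(a(x,y)\frac{[u(x)-u(y)]^{p-1}}{|x-y|^{N+sp}}+b(x,y)\frac{[u(x)-u(y)]^{q-1}}{|x-y|^{N+tq}}\right)(\phi(x)-\phi(y))\,dxdy=\int_\Omega f\phi\,dx .
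\]
It is a weak (energy) solution if in addition $u\in W^{s,p}_\loc(\Omega)$.
\end{Definition}

By \eqref{exponents} the integral converges absolutely, and weak solutions have locally finite energy in both phases. Our main result is the following.

\begin{Theorem}\label{thm1}
Suppose that $p\ne2$, $sp>1$ and that (A1)--(A3) hold. For every $\gamma\in(0,h)$ there is $\alpha_0=\alpha_0(\data,\gamma)\in(h,s)$ with the following property. Let $\alpha\in(h,\alpha_0]$, $f\in L^\infty(\Omega)$ and $\varepsilon>0$, and let $g:\R^N\to\R$ be bounded and Lipschitz. Then \eqref{P} has a distributional solution $u\in C^\gamma(\R^N)\cap C^\alpha_\loc(\Omega)$ such that
\[
u=g\ \text{ in }\R^N\setminus\Omega,\qquad \|u-g\|_{C^\gamma(\R^N)}\le\varepsilon,
\]
and
\begin{equation}\label{rough}
u\notin W^{\alpha,1}(B)\quad\text{for every ball }B\subset\Omega .
\end{equation}
\end{Theorem}

\begin{Remark}
By \eqref{rough}, $u$ has infinite energy in every ball, and its differentiability $\alpha$ cannot be improved by any amount. In particular, the hypothesis $u\in W^{s,p}_\loc(\Omega)$ in the self-improving theorem of \cite{BKK} cannot be weakened to $u\in C^{\alpha_0}_\loc(\Omega)$. The values of $g$ in $\Omega$ are arbitrary. Hence the problem $(-\Delta_p)^su=0$ in $\Omega$, $u=0$ outside $\Omega$, has infinitely many H\"older continuous distributional solutions, and the maximum principle fails. This differs from the density theorem of Dipierro, Savin and Valdinoci \cite{DSV} for $p=2$, where the approximation is achieved by changing the exterior values.
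\end{Remark}

The second result concerns smooth functions only.

\begin{Theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $\Omega$ be a Lipschitz domain, $1\le\mathsf r<\infty$ and $g\in C_c^\infty(\Omega)$. Then there are $u_k\in C_c^\infty(\Omega)$ and $R_k\in L^\infty(\Omega;\R^N)$ such that
\[
\LL_{a,b}\,u_k=-\operatorname{div}R_k\ \text{ in }\Omega,\qquad u_k\to g\ \text{ uniformly},\qquad R_k\to0\ \text{ in }L^{\mathsf r}(\Omega)\text{ and in }L^\infty_\loc(\Omega).
\]
\end{Theorem}

So for $(-\Delta_p)^su=-\operatorname{div}R$ with zero exterior values, even the a priori estimate
\[
\|u\|_{L^1(\Omega)}^{p-1}\le c\,\|R\|_{L^{\mathsf r}(\Omega)}
\]
is false for every finite $\mathsf r$. For the local $p$-Laplacian and $\mathsf r\ge p/(p-1)$, it is a consequence of the energy inequality.

Finally, we show how far Theorem \ref{thm1} can go. Part (i) below is a version of Schikorra's theorem \cite{S1} for two phases and measurable coefficients.

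\begin{Theorem}\label{thm3}
Let $s\in(0,1)$ be arbitrary.
\begin{itemize}
\item[(i)] Assume (A1) and (A2). There is $\alpha_1=\alpha_1(\data)<s$ such that every distributional solution to \eqref{P} of class $C^\alpha_\loc(\Omega)$ with $\alpha>\alpha_1$ is a weak solution.
\item[(ii)] Let $\alpha>(2s-1)_+$. If $|p-2|$ is small, depending only on $N,s,\alpha$, then every distributional solution to $(-\Delta_p)^su=0$ of class $C^\alpha_\loc(\Omega)$ is a weak solution.
\end{itemize}
\end{Theorem}

\begin{Remark}
Let $\alpha_*$ be the infimum of the exponents $\alpha>\max\{h,0\}$ for which every distributional solution to $(-\Delta_p)^su=0$ of class $C^\alpha_\loc$ is a weak solution. Theorems \ref{thm1} and \ref{thm3} give
\[
\frac{sp-1}{p-1}<\alpha_*<s\quad\text{if }p\ne2\text{ and }sp>1,\qquad\qquad\lim_{p\to2}\alpha_*=(2s-1)_+ .
\]
Thus the exponent in Theorem \ref{thm1} is asymptotically optimal as $p\to2$. We do not determine $\alpha_*$ for fixed $p\neq 2$, and we do not decide whether irregular solutions exist when $sp\le1$. Nor do we treat the variant in which the differentiability $s$ is kept and only the integrability is lowered.
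\end{Remark}

The proof of Theorem \ref{thm1} is an iteration of the kind introduced by Nash \cite{N}. The error is written in divergence form, mollified, and corrected by fast waves, as in \cite{CDS,DS}. Two facts make this possible for \eqref{P}. First, when $p\ne2$, a skewed wave of length $\tau$ and height $\tau^h$ carries a nonzero mean flux of order one. Second, since $0<h<1$, such a wave is much lower and much steeper than the function to which it is added, so the two hardly interact. The oscillating part of the flux cannot be removed. In dimension $N\ge2$, however, a divergence-free field turns it nearly perpendicular to the current error. It then contributes only at second order, and the error decreases by a fixed factor.

The paper is organized as follows. Section 2 contains preliminary estimates. In Section 3 we compute the effect of one wave. Section 4 contains the iteration and the proofs of Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} is proved in Section 5. The wave profile is constructed in the appendix.

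\section{Preliminaries}

\subsection{Notation}
We put $\Delta_zv(x)=v(x+z)-v(x)$. Integrals and norms are taken over $\R^N$ unless a set is indicated, and $\|v\|_{C^\gamma}$ includes $\sup|v|$. We fix an even mollifier $\eta\in C_c^\infty(B_1)$, $\eta\ge0$, and put $\eta_r=r^{-N}\eta(\cdot/r)$. The leading part of the operator is
\[
\langle\LL_av,\phi\rangle=\iint a(x,x+z)[\Delta_zv(x)]^{p-1}\Delta_z\phi(x)\,\frac{dxdz}{|z|^{N+sp}} .
\]
The letter $c$ denotes constants depending only on $\data$. Constants $C$ may have further dependencies, which will be stated. We write $o_L(1)$ for a quantity that tends to $0$ as $L\to\infty$ and otherwise depends only on $\data$ and on the exponents in \eqref{parameters} below.

For $X,Y\in\R$ and $0<\vartheta\le\min\{1,p-1\}$ we have the standard inequality
\begin{equation}\label{alg1}
\big|[X]^{p-1}-[Y]^{p-1}\big|\le c(|X|+|Y|)^{p-1-\vartheta}|X-Y|^\vartheta .
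\end{equation}
Distinguishing the cases $|Y|\le|X|$ and $|X|\le|Y|$, we deduce
\begin{equation}\label{alg2}
\big|[X+Y]^{p-1}-[X]^{p-1}-[Y]^{p-1}\big|\le c\big(|X|^\vartheta|Y|^{p-1-\vartheta}+|X|^{p-1-\vartheta}|Y|^\vartheta\big).
\end{equation}
From now on $\vartheta=\min\{1,(p-1)/2\}$.

\subsection{Weights}
Until the end of Section 4 we assume $p\ne2$ and $sp>1$, so that $0<h<1$ and $h(p-1)=sp-1$. By \eqref{exponents}, $\frac{tq-1}{q-1}<h$. Increasing $\gamma$ if necessary, we assume
\begin{equation}\label{gamma}
\max\Big\{0,\frac{tq-1}{q-1}\Big\}<\gamma<h .
\end{equation}
We fix first $\sigma\in(0,h)$, and then $\bar h\in(h,1)$ and $\beta>0$, so that
\begin{equation}\label{parameters}
\sigma(p-1)<(1-h)\vartheta,\qquad(\bar h-h)(p-1)+2\beta<\sigma\vartheta,\qquad2\beta\le(p-1)(h-\gamma).
\end{equation}
In particular $2\beta<\min\{1,sp-1\}$. The number $\beta$ may be taken as small as we wish.

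\begin{Definition}
A positive function $\delta$ on $\R^N$ is an \emph{$r$-weight} if $\delta(x+z)\le(1+|z|/r)^\beta\delta(x)$ for all $x,z$. We put
\[
\|\phi\|_\delta=\int\delta|\nabla\phi|\,dx,\qquad\Psi(\varrho)=\min\{\varrho,\varrho^{\bar h}\}.
\]
A bounded Lipschitz function $v$ is \emph{$(r,\delta)$-regular} if
\[
|\Delta_zv(x)|\le\delta(x)^{\frac1{p-1}}\,r^h\,\Psi(|z|/r)\quad\text{for all }x,z\in\R^N .
\]
\end{Definition}

An $r$-weight is also a $\tau$-weight for $\tau\le r$. Moreover,
\begin{equation}\label{monotone}
r^h\Psi(|z|/r)\le(\tau/r)^{\bar h-h}\,\tau^h\Psi(|z|/\tau)\quad\text{for }\tau\le r .
\end{equation}

\begin{Lemma}\label{lemweight}
Let $\delta$ be an $r$-weight and $\phi\in C_c^\infty(\R^N)$.
\begin{itemize}
\item[(i)] If $|F(x,z)|\le\delta(x)r^{sp-1}k(|z|/r)$, then
\[
\iint|F(x,z)||\Delta_z\phi(x)|\frac{dxdz}{|z|^{N+sp}}\le c\,\|\phi\|_\delta\int_0^\infty k(\varrho)(1+\varrho)^\beta\varrho^{-sp}\,d\varrho .
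\]
\item[(ii)] If $v$ is $(r,\delta)$-regular, $L\ge1$ and $\rho=r/L$, then
\[
|\langle\LL_av,\phi-\phi*\eta_\rho\rangle|\le o_L(1)\|\phi\|_\delta .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
From $\Delta_z\phi(x)=\int_0^1\nabla\phi(x+\theta z)\cdot z\,d\theta$ we get
\begin{equation}\label{diff}
\int\delta|\Delta_z\phi|\,dx\le|z|(1+|z|/r)^\beta\|\phi\|_\delta .
\end{equation}
Integrating in $z$ gives (i).

For (ii), put $\psi=\phi-\phi*\eta_\rho$. Then $\|\psi\|_\delta\le c\|\phi\|_\delta$, and $\int\delta|\psi|\,dx\le c\rho\|\phi\|_\delta$ by \eqref{diff}. Hence
\[
\int\delta|\Delta_z\psi|\,dx\le c\min\{|z|,\rho\}(1+|z|/r)^\beta\|\phi\|_\delta,
\]
and therefore
\[
|\langle\LL_av,\psi\rangle|\le c\,\|\phi\|_\delta\int_0^\infty\Psi(\varrho)^{p-1}\min\{\varrho,1/L\}(1+\varrho)^\beta\varrho^{-1-sp}\,d\varrho .
\]
For $L=1$ the integral is finite, because $sp<p$ and $(\bar h-h)(p-1)+\beta<1$. It tends to $0$ as $L\to\infty$ by dominated convergence.
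\end{proof}

\subsection{The lower order terms}
Fix $\chi_0\in C_c^\infty(\R^N)$ with $\chi_0=1$ on $\Omega$. For $\phi\in C_c^\infty(\R^N)$ define
\[
\langle\mathcal Qv,\phi\rangle=\iint b(x,x+z)[\Delta_zv]^{q-1}\Delta_z(\chi_0\phi)\frac{dxdz}{|z|^{N+tq}}-\int_\Omega f\phi\,dx,\qquad\mathcal E(v)=\LL_av+\mathcal Qv .
\]
Then $\mathcal E(v)$ is a distribution on $\R^N$ that equals $\LL_{a,b}v-f$ in $\Omega$. By \eqref{gamma} we can fix $\varsigma>0$ with $\varsigma<\min\{1,\,q-1,\,\gamma(q-1)+1-tq\}$.

\begin{Lemma}\label{lemlower}
Let $\|v\|_{C^\gamma},\|v'\|_{C^\gamma}\le K$ and $0<\rho\le1$. Then, for all $\phi\in C_c^\infty(\R^N)$,
\begin{gather*}
|\langle\mathcal Qv,\phi\rangle|\le C\|\nabla\phi\|_{L^1},\qquad|\langle\mathcal Qv,\phi-\phi*\eta_\rho\rangle|\le C\rho^\varsigma\|\nabla\phi\|_{L^1},\\
|\langle\mathcal Qv-\mathcal Qv',\phi\rangle|\le C\|v-v'\|_{L^\infty}^\varsigma\|\nabla\phi\|_{L^1},
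\end{gather*}
where $C$ depends only on $\data,\gamma,\varsigma,K,\chi_0$ and $\|f\|_{L^\infty}$.
\end{Lemma}

\begin{proof}
Sobolev's inequality gives $\|\chi_0\phi\|_{W^{1,1}}\le C\|\nabla\phi\|_{L^1}$. Also $\psi=\phi-\phi*\eta_\rho$ satisfies $\|\psi\|_{L^1}\le\rho\|\nabla\phi\|_{L^1}$ and $\|\nabla\psi\|_{L^1}\le2\|\nabla\phi\|_{L^1}$. This settles the terms containing $f$. With $|z|_1=\min\{|z|,1\}$ it also gives
\[
\|\Delta_z(\chi_0\phi)\|_{L^1}\le C|z|_1\|\nabla\phi\|_{L^1},\qquad\|\Delta_z(\chi_0\psi)\|_{L^1}\le C\rho^\varsigma|z|_1^{1-\varsigma}\|\nabla\phi\|_{L^1}.
\]
We have $|\Delta_zv|\le2K|z|_1^\gamma$. By \eqref{alg1}, with $q,\varsigma$ in place of $p,\vartheta$,
\[
\big|[\Delta_zv]^{q-1}-[\Delta_zv']^{q-1}\big|\le C\|v-v'\|_{L^\infty}^\varsigma|z|_1^{\gamma(q-1)-\varsigma}.
\]
All three estimates now follow from $\int|z|_1^{\gamma(q-1)+1-\varsigma}|z|^{-N-tq}dz<\infty$.
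\end{proof}

\section{Oscillating perturbations}

For a $1$-periodic Lipschitz function $W$ on $\R$ we set
\begin{equation}\label{Sigma}
\Sigma(\lambda)=\int_0^1\int_{\R^N}\big[W(\lambda+(1-\theta)z_1)-W(\lambda-\theta z_1)\big]^{p-1}\frac{z_1\,dz\,d\theta}{|z|^{N+sp}},\qquad\bar\Sigma=\int_0^1\Sigma(\lambda)\,d\lambda .
\end{equation}
Since $1<sp<p$, the integral converges absolutely, and $\Sigma$ is continuous and $1$-periodic. The next lemma, proved in the appendix, is the only place where $p\ne2$ is used.

\begin{Lemma}\label{lemprofile}
There is a smooth $1$-periodic function $W$, depending only on $N,s,p$, for which $\bar\Sigma=4$.
\end{Lemma}

We fix this $W$. A pair $(\xi,\zeta)$ of vectors in $\R^N$ is called \emph{compatible} if $|\xi|=1$, $|\zeta|\le2$ and $\xi\cdot\zeta=1$. For such a pair let
\[
P_{\xi,\zeta}(\lambda)=\bar\Sigma\,\xi+(\Sigma(\lambda)-\bar\Sigma)\,\zeta .
\]
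We also introduce the averaged coefficient
\[
a_r(x)=\iint a(x',y')\eta_r(x-x')\eta_r(x-y')\,dx'dy',
\]
which satisfies $\Lambda^{-1}\le a_r\le\Lambda$ and $|\nabla a_r|\le c/r$.

\begin{Lemma}\label{lemwave}
Let $\delta$ be a bounded $r$-weight, let $v$ be $(r,\delta)$-regular and let $(\xi,\zeta)$ be compatible. Let $A\ge0$ be smooth, with $A^{p-1}$ Lipschitz, and suppose that
\begin{equation}\label{amplitude}
A+r|\nabla A|\le\delta^{\frac1{p-1}},\qquad r|\nabla A^{p-1}|\le\delta,\qquad\operatorname{dist}(\operatorname{supp}A,\R^N\setminus\Omega)\ge5r .
\end{equation}
For $L\ge2$ put $\tau=r/L$ and $w(x)=\tau^hA(x)W(x\cdot\xi/\tau)$. Then, for all $\phi\in C_c^\infty(\R^N)$,
\begin{multline*}
\left|\langle\LL_a(v+w)-\LL_av,\phi\rangle-\int a_rA^{p-1}P_{\xi,\zeta}\Big(\frac{x\cdot\xi}\tau\Big)\cdot\nabla\phi\,dx\right|\\
\le\Big(o_L(1)+c(\data,L)\,\nu_a(3r)^{\frac1N}\Big)\|\phi\|_\delta .
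\end{multline*}
\end{Lemma}

\begin{proof}
Write $D=\delta^{1/(p-1)}$. Since $|w|+\tau|\nabla w|\le c\tau^hD$, we have
\begin{equation}\label{wbound}
|\Delta_zw(x)|\le cD(y)\,\tau^h\min\{|z|/\tau,1\}\,(1+|z|/r)^{\frac\beta{p-1}}
\end{equation}
for every $y$ on the segment $[x,x+z]$. We proceed in four steps.

\textbf{Step 1: Interaction of $v$ and $w$.} Put $\varrho=|z|/r$. Since $\min\{L\varrho,1\}\le(L\varrho)^{h-\sigma}$, we have
\[
|\Delta_zv(x)|\le D(x)r^h\Psi(\varrho),\qquad|\Delta_zw(x)|\le cD(x)r^hL^{-\sigma}\varrho^{h-\sigma}(1+\varrho)^{\frac\beta{p-1}}.
\]
By \eqref{alg2} and Lemma \ref{lemweight}(i), the quantity $|\langle\LL_a(v+w)-\LL_av-\LL_aw,\phi\rangle|$ is bounded by a sum of two terms of the form
\[
cL^{-\sigma\vartheta_2}\|\phi\|_\delta\int_0^\infty\Psi(\varrho)^{\vartheta_1}\varrho^{(h-\sigma)\vartheta_2}(1+\varrho)^{2\beta}\varrho^{-sp}\,d\varrho,
\]
where $\vartheta_1+\vartheta_2=p-1$ and $\vartheta_1,\vartheta_2\ge\vartheta$. Note that $sp=1+h(\vartheta_1+\vartheta_2)$. So the integrand behaves like $\varrho^{-1+(1-h)\vartheta_1-\sigma\vartheta_2}$ near $0$ and like $\varrho^{-1+(\bar h-h)\vartheta_1-\sigma\vartheta_2+2\beta}$ near $\infty$. It is integrable by \eqref{parameters}. Hence this contribution is at most $o_L(1)\|\phi\|_\delta$, and it remains to study $\LL_aw$.

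\textbf{Step 2: Averaging the coefficient.} We estimate
\[
I=\iint|a(x,x+z)-a_r(x)|\,|\Delta_zw|^{p-1}|\Delta_z\phi|\frac{dxdz}{|z|^{N+sp}}=I_1+I_2,
\]
where $I_1$ is the part with $\tau/L\le|z|\le r$. Lemma \ref{lemweight}(i) at the scale $\tau$, together with \eqref{wbound} and $2\beta<sp-1$, gives
\[
I_2\le c\|\phi\|_\delta\int_{(0,1/L)\cup(L,\infty)}\min\{\varrho,1\}^{p-1}(1+\varrho)^{2\beta}\varrho^{-sp}\,d\varrho\le o_L(1)\|\phi\|_\delta .
\]

To estimate $I_1$, cover $\R^N$ by balls $B_r(x_i)$ such that the balls $B^i=B_{3r}(x_i)$ have bounded overlap. The points $x\in B_r(x_i)$ contribute only if $B_{2r}(x_i)$ meets $\operatorname{supp}A$, and then $B^i\subset\Omega$. For such $x$, and for $\tau/L\le|z|\le r$, we have
\[
|a_r(x)-(a)_{B^i}|\le c\,\nu_a(3r),\qquad\frac{|\Delta_zw(x)|^{p-1}}{|z|^{N+sp}}\le c(L)\frac{\delta(x_i)}{r^{N+1}}.
\]
Their contribution is therefore at most
\[
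c(L)\delta(x_i)r^{N-1}\fint_{B^i}\fint_{B^i}\big(|a(x,y)-(a)_{B^i}|+\nu_a(3r)\big)|\phi(x)-\phi(y)|\,dxdy .
\]
Since $a$ is bounded, the first factor has mean $L^N$ norm at most $c\,\nu_a(3r)^{1/N}$. By the Sobolev--Poincar\'e inequality, the second has mean $L^{N/(N-1)}$ norm at most $cr^{1-N}\int_{B^i}|\nabla\phi|\,dx$. Summing over $i$, we obtain $I_1\le c(L)\nu_a(3r)^{1/N}\|\phi\|_\delta$.

\textbf{Step 3: The flux of the wave.} Write $\Delta_z\phi$ as an integral over a segment and apply Fubini's theorem. This gives
\[
\iint a_r(x)[\Delta_zw]^{p-1}\Delta_z\phi\,\frac{dxdz}{|z|^{N+sp}}=\int S(y)\cdot\nabla\phi(y)\,dy,
\]
where
\[
S(y)=\int_0^1\int a_r(y-\theta z)\,[\Delta_zw(y-\theta z)]^{p-1}\frac{z\,dz\,d\theta}{|z|^{N+sp}}
\]
has the form of the classical Irving--Kirkwood stress \cite{IK}.

Fix $y$. In this integral replace $a_r(y-\theta z)$ by $a_r(y)$, and replace $w$ by the plane wave $w_y(x)=\tau^hA(y)W(x\cdot\xi/\tau)$. By scaling and rotational symmetry, the result is exactly
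\[
a_r(y)A(y)^{p-1}\Sigma(y\cdot\xi/\tau)\,\xi .
\]
To bound the change, let $x=y-\theta z$ and $\varrho=|z|/\tau$. The function $w_y$ also satisfies \eqref{wbound}. For $\varrho\le L$ we have
\[
|\Delta_zw(x)-\Delta_zw_y(x)|\le cD(y)\tau^h\varrho/L,\qquad|a_r(x)-a_r(y)|\le c\varrho/L .
\]
Using \eqref{alg1} for $\varrho\le L$ and \eqref{wbound} alone for $\varrho>L$, we find
\begin{multline*}
\big|S(y)-a_r(y)A(y)^{p-1}\Sigma(y\cdot\xi/\tau)\xi\big|\\
\le c\,\delta(y)\int_0^\infty\min\{\varrho/L,1\}^\vartheta\min\{\varrho,1\}^{p-1-\vartheta}(1+\varrho)^\beta\varrho^{-sp}\,d\varrho .
\end{multline*}
The integral is finite for $L=1$, so it is $o_L(1)$ by dominated convergence.

\textbf{Step 4: Turning the oscillating part.} Let $\Gamma$ be the periodic primitive of $\Sigma-\bar\Sigma$ with $\Gamma(0)=0$, and put $Z=a_rA^{p-1}(\xi-\zeta)$. Then $Z\cdot\xi=0$, $|\nabla Z|\le c\delta/r$ and
\[
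a_rA^{p-1}\big(\Sigma\,\xi-P_{\xi,\zeta}\big)=\Gamma'Z,
\]
where the periodic functions are evaluated at $x\cdot\xi/\tau$. The matrix field $\Gamma\,(Z_i\xi_j-\xi_iZ_j)$ is Lipschitz and antisymmetric. Hence
\[
0=\tau\sum_{i,j}\int\partial_j\big(\Gamma\,(Z_i\xi_j-\xi_iZ_j)\big)\partial_i\phi\,dx=\int\Big(\Gamma'Z+\tau\Gamma\big((\xi\cdot\nabla)Z-\xi\operatorname{div}Z\big)\Big)\cdot\nabla\phi\,dx .
\]
It follows that $|\int\Gamma'Z\cdot\nabla\phi\,dx|\le cL^{-1}\|\phi\|_\delta$. The four steps together prove the lemma.
\end{proof}

We next choose finitely many waves whose fluxes shorten every vector of length close to one.

\begin{Lemma}\label{lemdir}
There are $m\in\mathbb N$, $\mu_*>0$, compatible pairs $(\xi_j,\zeta_j)$ and functions $\varphi_j\in C_c^\infty(\R^N;[0,1])$ with $\varphi_j^{p-1}$ Lipschitz, $1\le j\le m$, all depending only on $\data$, with the following property. Put $\xi_{m+1}=\zeta_{m+1}=e_1$ and $P_j=P_{\xi_j,\zeta_j}$. Let $|V|\le1$, $0<\mu\le\mu_*$, $\chi\in[0,1]$, $\mathfrak a_j\in[\Lambda^{-1},\Lambda]$ and $\lambda_j\in\R$. Then
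\begin{equation}\label{Vprime}
V'=V+\chi^{p-1}\Big(\mu\sum_{j=1}^m\mathfrak a_j\varphi_j(V)^{p-1}P_j(\lambda_j)+\mu^2\mathfrak a_{m+1}P_{m+1}(\lambda_{m+1})\Big)
\end{equation}
satisfies $|V'|\le2$. If $\chi=1$, then $|V'|\le1-\mu/(2\Lambda)$.
\end{Lemma}

\begin{proof}
Let $\frac12\le|V_0|\le1$ and $e=V_0/|V_0|$. Since $N\ge2$, there is a unit vector $e^\perp$ orthogonal to $e$. The pair $\xi=(e^\perp-e)/\sqrt2$, $\zeta=\sqrt2\,e^\perp$ is compatible, and
\[
P_{\xi,\zeta}(\lambda)\cdot V_0=-4|V_0|/\sqrt2\le-\sqrt2\quad\text{for all }\lambda .
\]
As $\Sigma$ is bounded, $P_{\xi,\zeta}(\lambda)\cdot V\le-1$ for all $\lambda$ and all $V$ near $V_0$. By compactness there are finitely many pairs and cutoff functions such that $P_j(\lambda)\cdot V\le-1$ on $\operatorname{supp}\varphi_j$, and $\max_j\varphi_j=1$ on $\{\frac12\le|V|\le1\}$. Replacing $\varphi_j$ by a high integer power makes $\varphi_j^{p-1}$ Lipschitz.

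Clearly $|V'|\le1+c\mu$. If $\chi=1$, then
\[
|V'|^2\le|V|^2-2\mu\Lambda^{-1}\max_j\varphi_j(V)^{p-1}+c\mu^2 .
\]
For small $\mu$ this is at most $1-\mu/\Lambda$, both when $|V|\ge\frac12$ and when $|V|<\frac12$.
\end{proof}

The last wave in \eqref{Vprime} plays no role in reducing the error. It is there to ensure \eqref{rough}.

\section{Construction of irregular solutions}

Let $d(x)=\min\{1,\operatorname{dist}(x,\R^N\setminus\Omega)\}$. Given $M\ge2$, $\kappa>0$ and $0<\ell\le\ell_0\le1$, define
\[
\delta_\ell(x)=M\Big(\frac\ell{\ell_0}\Big)^\kappa(d(x)+\ell)^{-\beta}.
\]
This is an $\ell$-weight, and
\begin{equation}\label{deltabounds}
\ell^\kappa\le\frac M2\Big(\frac\ell{\ell_0}\Big)^\kappa\le\delta_\ell\le M\ell^{-\beta}.
\end{equation}
As $\ell\to0$, the weight tends to zero inside $\Omega$. It is allowed to grow near and outside $\partial\Omega$, where we cannot change the function. We call $u$ \emph{$\ell$-admissible} if it is $(\ell,\delta_\ell)$-regular and
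\begin{equation}\label{admissible}
|\langle\mathcal E(u),\phi\rangle|\le\|\phi\|_{\delta_\ell}\quad\text{for all }\phi\in C_c^\infty(\R^N).
\end{equation}

\begin{Proposition}\label{propstep}
There is $L_0\ge2$, and for each $L\ge L_0$ there is $\kappa_0\in(0,(p-1)(s-h))$, with the following property. These numbers depend only on $\data$ and on the exponents fixed in Section 2, and $\kappa_0$ also on $L$.

Given $\kappa\in(0,\kappa_0]$, $M\ge2$ and $K\ge1$, there is $\ell_*\in(0,1)$ such that, whenever $0<\ell\le\ell_0\le\ell_*$ and $u$ is $\ell$-admissible with $\|u\|_{C^\gamma}\le K$, there is an $\ell'$-admissible function $u'$, where $\ell'=L^{-m-2}\ell$. It satisfies $u'-u\in C_c^\infty(\Omega)$ and, with $D=\delta_\ell^{1/(p-1)}$,
\begin{equation}\label{size}
|u'-u|\le cD(\ell/L)^h,\qquad|\nabla(u'-u)|\le cD(\ell')^{h-1},\qquad\|u'-u\|_{C^\gamma}\le cM^{\frac1{p-1}}\ell^{\frac{h-\gamma}2}.
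\end{equation}
Moreover, if $d(x)\ge8\ell$ and $|z|\le2\ell'$, then
\begin{equation}\label{lower}
|\Delta_zu'(x)|\ge D(x)(\ell')^h\left(c_1\Big|W\Big(\frac{x_1+z_1}{\ell'}\Big)-W\Big(\frac{x_1}{\ell'}\Big)\Big|-cL^{h-1}\right).
\end{equation}
The constants $c$ and $c_1>0$ depend only on $\data$.
\end{Proposition}

\begin{proof}
We choose a number $\mu\le\mu_*$ first, then $L_0$, then $\kappa_0$, and finally $\ell_*$. Write
\[
\delta=\delta_\ell,\qquad r_j=L^{-j-1}\ell\quad(0\le j\le m+1),\qquad\rho=r_0 .
\]
Thus $r_{m+1}=\ell'$.

\textbf{Step 1: Mollification of the error.} By \eqref{admissible} and the Hahn--Banach theorem in $L^1(\delta\,dx;\R^N)$, there is a vector field $R$ with
\begin{equation}\label{stress}
\langle\mathcal E(u),\phi\rangle=\int R\cdot\nabla\phi\,dx,\qquad|R|\le\delta .
\end{equation}
Put $\tilde\delta=\delta*\eta_\rho$ and $V=(R*\eta_\rho)/\tilde\delta$. These functions are smooth and satisfy
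\[
\tfrac12\delta\le\tilde\delta\le(1+L^{-1})\delta,\qquad|V|\le1,\qquad\rho|\nabla\tilde\delta|\le c\delta,\qquad\rho|\nabla V|\le c .
\]
Applying \eqref{stress} to $\phi*\eta_\rho$, we get
\begin{equation}\label{split}
\langle\mathcal E(u),\phi\rangle=\int\tilde\delta\,V\cdot\nabla\phi\,dx+\langle\mathcal E(u),\phi-\phi*\eta_\rho\rangle .
\end{equation}

\textbf{Step 2: The waves.} Take a smooth $\chi:\R^N\to[0,1]$ with $\chi=0$ on $\{d\le5\rho\}$, $\chi=1$ on $\{d\ge8\rho\}$ and $|\nabla\chi|+|\nabla\chi^{p-1}|\le c/\rho$. A high power of a standard cutoff function will do. Define
\[
A_j=(\mu\tilde\delta)^{\frac1{p-1}}\chi\,\varphi_j(V)\quad(1\le j\le m),\qquad A_{m+1}=(\mu^2\tilde\delta)^{\frac1{p-1}}\chi,
\]
and, for $1\le j\le m+1$,
\[
w_j(x)=r_j^hA_j(x)W(x\cdot\xi_j/r_j),\qquad v_j=v_{j-1}+w_j,\qquad v_0=u .
\]
We set $u'=v_{m+1}$. Then $u'-u\in C_c^\infty(\Omega)$. By Step 1,
\[
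A_j+\rho|\nabla A_j|\le c\mu^{\frac1{p-1}}D,\qquad\rho|\nabla A_j^{p-1}|\le c\mu\delta .
\]
For small $\mu$, therefore, $A_j$ satisfies \eqref{amplitude} with $r=r_{j-1}$. The bound \eqref{wbound} now holds with the extra factor $\mu^{1/(p-1)}$. Since $\beta/(p-1)<\bar h$, it gives
\[
|\Delta_zw_j(x)|\le c\mu^{\frac1{p-1}}D(x)r_j^h\Psi(|z|/r_j)\le\tfrac14D(x)r_j^h\Psi(|z|/r_j)
\]
for small $\mu$. We fix such a $\mu=\mu(\data)\le1$ and put $\mu_0=\mu/(8\Lambda)$.

By \eqref{monotone}, $v_0$ is $(r_0,\delta)$-regular. We require $L_0^{h-\bar h}\le\frac14$. Then \eqref{monotone} and induction give
\begin{equation}\label{vj}
|\Delta_zv_j(x)|\le\tfrac12D(x)r_j^h\Psi(|z|/r_j)\qquad(1\le j\le m+1).
\end{equation}

We have $|w_j|+r_j|\nabla w_j|\le cDr_j^h$. By \eqref{deltabounds} and \eqref{parameters}, $D\le M^{1/(p-1)}\ell^{-(h-\gamma)/2}$. Interpolation gives $\|w_j\|_{C^\gamma}\le c\,r_j^{h-\gamma}\sup D$. These bounds prove \eqref{size}. They also show that $\|u'-u\|_{L^\infty}\le cM^{1/(p-1)}\ell^\gamma$, and that $\|u'\|_{C^\gamma}\le K+1$ if $\ell_*$ is small.

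\textbf{Step 3: The new error.} We have
\[
\mathcal E(u')=\mathcal E(u)+\sum_{j=1}^{m+1}(\LL_av_j-\LL_av_{j-1})+(\mathcal Qu'-\mathcal Qu).
\]
To the first term we apply \eqref{split}, Lemma \ref{lemweight}(ii) and Lemma \ref{lemlower}. To the $j$-th term of the sum we apply Lemma \ref{lemwave} with $r=r_{j-1}$, which is allowed by \eqref{vj}. To the last term we apply Lemma \ref{lemlower}.

Let $V'(x)$ be given by \eqref{Vprime}, with $V=V(x)$, $\chi=\chi(x)$, $\mathfrak a_j=a_{r_{j-1}}(x)$ and $\lambda_j=x\cdot\xi_j/r_j$. We obtain
\[
\left|\langle\mathcal E(u'),\phi\rangle-\int\tilde\delta\,V'\cdot\nabla\phi\,dx\right|\le\Big(o_L(1)+c(L)\nu_a(3\ell_0)^{\frac1N}\Big)\|\phi\|_\delta+C\ell^{\gamma\varsigma}\|\nabla\phi\|_{L^1},
\]
where $C$ does not depend on $\ell$ or $\ell_0$.

We take $L_0$ so large that, for all $L\ge L_0$, this $o_L(1)$ is at most $\mu_0/2$ and
\[
L^{-1}\le2\mu_0,\qquad(L/9)^\beta\ge10 .
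\]
Given $L$, we take $\kappa_0<(p-1)(s-h)$ so small that
\begin{equation}\label{kappa}
\kappa_0\le\gamma\varsigma/2,\qquad L^{-(m+2)\kappa_0}\ge\max\{1-\mu_0,2^{1-p}\}.
\end{equation}
By \eqref{deltabounds}, $\ell^{\gamma\varsigma}\|\nabla\phi\|_{L^1}\le\ell_0^{\gamma\varsigma/2}\|\phi\|_\delta$. In view of (A3), we can therefore choose $\ell_*$ so small that
\begin{equation}\label{newerror}
|\langle\mathcal E(u'),\phi\rangle|\le\int\big(\tilde\delta|V'|+\mu_0\delta\big)|\nabla\phi|\,dx .
\end{equation}

\textbf{Step 4: Admissibility.} By definition,
\[
\frac{\delta_{\ell'}}\delta=L^{-(m+2)\kappa}\Big(\frac{d+\ell}{d+\ell'}\Big)^\beta\ge\max\{1-\mu_0,2^{1-p}\}.
\]
Together with \eqref{vj}, this shows that $u'$ is $(\ell',\delta_{\ell'})$-regular. Where $d\ge8\rho$, Lemma \ref{lemdir} gives $|V'|\le1-4\mu_0$, and so
\[
\tilde\delta|V'|+\mu_0\delta\le\big((1+2\mu_0)(1-4\mu_0)+\mu_0\big)\delta\le(1-\mu_0)\delta\le\delta_{\ell'}.
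\]
Where $d<8\rho$, we have $d+\ell'\le9\ell/L$, and so
\[
\tilde\delta|V'|+\mu_0\delta\le5\delta\le\tfrac12(L/9)^\beta\delta\le\delta_{\ell'}.
\]
By \eqref{newerror}, $u'$ is $\ell'$-admissible.

\textbf{Step 5: The lower bound.} Let $d(x)\ge8\ell$ and $|z|\le2\ell'$. Since $r_m=L\ell'$, \eqref{vj} gives $|\Delta_zv_m(x)|\le L^{h-1}D(x)(\ell')^h$. Moreover,
\[
A_{m+1}(x)\ge c_1D(x)\quad\text{with }c_1=(\mu^2/2)^{\frac1{p-1}},\qquad|\Delta_zA_{m+1}(x)|\le cL^{-1}D(x).
\]
As $u'=v_m+w_{m+1}$ and $\xi_{m+1}=e_1$, \eqref{lower} follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
The profile $W$ is not constant. So there are intervals $J_1,J_2\subset(0,1)$ and $c_2>0$ such that $|W(\lambda_1)-W(\lambda_2)|\ge c_2$ whenever $\lambda_i\in J_i$. We fix $L\ge L_0$ with $L^h\ge2$, large enough for \eqref{lastL} below. We put
\[
\alpha_0=h+\frac{\kappa_0}{p-1}\in(h,s),\qquad\kappa=(p-1)(\alpha-h).
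\]

\textbf{Step 1: The iteration.} Since $g$ is bounded and Lipschitz, $|\Delta_zg|\le C\min\{|z|,1\}\le C\ell_0^h\Psi(|z|/\ell_0)$ for every $\ell_0\le1$. Since $1<sp<p$, we also have $|\langle\LL_ag,\phi\rangle|\le C\|\nabla\phi\|_{L^1}$. Now $\delta_{\ell_0}\ge M/2$. By Lemma \ref{lemlower}, we can therefore choose $M$, independent of $\ell_0$, so that $u_0=g$ is $\ell_0$-admissible.

Let $K=\|g\|_{C^\gamma}+1$ and $\ell_n=L^{-(m+2)n}\ell_0$. Choose $\ell_0\le\ell_*$ so small that
\[
cM^{\frac1{p-1}}\sum_{n\ge0}\ell_n^{\frac{h-\gamma}2}\le\min\{\varepsilon,1\},
\]
with $c$ as in \eqref{size}. Proposition \ref{propstep} then applies repeatedly. It gives $\ell_n$-admissible functions $u_n$ with $u_n-g\in C_c^\infty(\Omega)$ and $\|u_n-g\|_{C^\gamma}\le\min\{\varepsilon,1\}$. They converge in $C^\gamma(\R^N)$ to a function $u$ with $\|u-g\|_{C^\gamma}\le\varepsilon$ and $u=g$ outside $\Omega$.

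\textbf{Step 2: Passage to the limit.} On a compact subset of $\Omega$ we have $\delta_{\ell_n}\le C\ell_n^\kappa$. So \eqref{size} gives there
\[
|u_{n+1}-u_n|\le C\ell_n^\alpha,\qquad|\nabla(u_{n+1}-u_n)|\le C\ell_n^{\alpha-1}.
\]
Since $\sum_n\min\{\ell_n^\alpha,\ell_n^{\alpha-1}|z|\}\le C|z|^\alpha$, the sequence $(u_n)$ is bounded in $C^\alpha_\loc(\Omega)$, and $u\in C^\alpha_\loc(\Omega)$. Let $\phi\in C_c^\infty(\Omega)$. As $\alpha>h$, dominated convergence and \eqref{admissible} give
\[
|\langle\LL_{a,b}u-f,\phi\rangle|=\lim_{n\to\infty}|\langle\mathcal E(u_n),\phi\rangle|\le\lim_{n\to\infty}C\ell_n^\kappa\|\nabla\phi\|_{L^1}=0 .
\]
Thus $u$ is a distributional solution.

\textbf{Step 3: No gain of differentiability.} Let $B'\Subset B\subset\Omega$ be balls. Let $n$ be large, and put $\tau=\ell_{n+1}$ and $D=\delta_{\ell_n}^{1/(p-1)}$. For $x\in B'$, $|x'-x|\le2\tau$ and $k>n$ we have $\delta_{\ell_k}(x')\le2\delta_{\ell_n}(x)$. Summing the first bound in \eqref{size} over $k>n$, we get
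\[
|u(x')-u_{n+1}(x')|\le cL^{-h}D(x)\tau^h .
\]
Now suppose that $x\in B'$, $|z|\le2\tau$, $x_1/\tau\in J_1+\mathbb Z$ and $(x_1+z_1)/\tau\in J_2+\mathbb Z$. Then \eqref{lower} yields
\begin{equation}\label{lastL}
|\Delta_zu(x)|\ge D(x)\tau^h\big(c_1c_2-cL^{h-1}-cL^{-h}\big)\ge\tfrac12c_1c_2D(x)\tau^h .
\end{equation}
The last inequality is our condition on $L$; it involves only $\data$. By \eqref{deltabounds}, $D(x)\tau^h\ge\tau^\alpha$. The pairs $(x,z)$ just described fill a fixed proportion of $B'\times B_{2\tau}$. Hence
\[
\liminf_{n\to\infty}\int_{B'}\int_{|z|\le2\ell_{n+1}}\frac{|\Delta_zu(x)|}{|z|^{N+\alpha}}\,dzdx>0 .
\]
If $u$ belonged to $W^{\alpha,1}(B)$, this integral would tend to zero. This proves \eqref{rough}.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
Choose $\beta<1/\mathsf r$ in \eqref{parameters}. Since $\Omega$ is Lipschitz, $d^{-\beta}\in L^{\mathsf r}(\Omega)$. For each $k$, run the iteration above with $f=0$ and $\varepsilon=1/k$. Stop at an index $n$ with $M(\ell_n/\ell_0)^\kappa\le1/k$, and call the resulting function $u_k$. Then $u_k\in C_c^\infty(\Omega)$ and $\|u_k-g\|_{L^\infty}\le1/k$. By \eqref{stress}, $\LL_{a,b}u_k=-\operatorname{div}R_k$ in $\Omega$, where $R_k$ is bounded and $|R_k|\le d^{-\beta}/k$.\qed

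\begin{Remark}
The boundedness of $\Omega$ was needed only for the term $\mathcal Q$ and to make the supports compact. If $b=0$ and $f=0$, we may take $\Omega=\R^N$, $d\equiv1$ and $\mathcal Q=0$. The same proof then gives bounded nonconstant solutions $u\in C^\alpha(\R^N)$ of $(-\Delta_p)^su=0$ in all of $\R^N$. So the Liouville theorem also fails for distributional solutions.
\end{Remark}

\section{Self-improving properties above the threshold}

In this section $s\in(0,1)$ and $p>1$ are arbitrary.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}(i).}
Let $\sigma_0=\sigma_0(\data)\in(0,1-s)$ be the small number fixed at the end of the proof. Choose $\alpha_1<s$ such that
\[
\alpha_1\ge\max\{h,t\},\qquad\alpha_1(p-\vartheta)+\vartheta\ge sp,\qquad p(s-\alpha_1)\le\sigma_0 .
\]
Let $u$ be a distributional solution of class $C^\alpha_\loc(\Omega)$, with $\alpha_1<\alpha<1$. Take $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi^{p-1}$ Lipschitz, and put $v=\chi u$ and $v_r=v*\eta_r$. It suffices to show that $v\in W^{s,p}(\R^N)$. Below, $r>0$ is small and $C$ is independent of $r$.

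\textbf{Step 1: Localization.} By approximation, the Lipschitz function $\phi=\chi^{p-1}v_r$ is an admissible test function. Both $\phi$ and $v_r$ are bounded in $C^\alpha(\R^N)$, uniformly in $r$. Since $\alpha>t$, the $q$-phase and the term containing $f$ are bounded by $C$. Next,
\[
\Delta_z\phi=\chi^{p-1}(x)\Delta_zv_r+v_r(x+z)\Delta_z\chi^{p-1},\qquad\chi(x)\Delta_zu=\Delta_zv-u(x+z)\Delta_z\chi .
\]
By \eqref{alg1}, we obtain for small $|z|$
\[
\big|[\Delta_zu]^{p-1}\Delta_z\phi-[\Delta_zv]^{p-1}\Delta_zv_r\big|\le C\big(|z|^{\alpha(p-1)+1}+|z|^{\alpha(p-\vartheta)+\vartheta}\big).
\]
Both exponents exceed $sp$. The left-hand side is bounded, and it vanishes unless $x$ or $x+z$ lies in a fixed compact subset of $\Omega$. Therefore
\begin{equation}\label{test}
\langle\LL_av,v_r\rangle\le C .
\end{equation}

\textbf{Step 2: Large scales are controlled by small scales.} Put
\[
d\mathfrak m(z)=\|\Delta_zv\|_{L^p}^p\frac{dz}{|z|^{N+sp}},\qquad e(r)=\int_{B_r}\Big(\frac{|z|}r\Big)^{1-s}d\mathfrak m(z).
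\]
Since $N+sp>1-s$, Jensen's inequality gives
\[
\|v-v_r\|_{L^p}^p+r^p\|\nabla v_r\|_{L^p}^p\le c\fint_{B_r}\|\Delta_zv\|_{L^p}^p\,dz\le cr^{sp}e(r).
\]
For $|z|>r$ we use
\[
a[\Delta_zv]^{p-1}\Delta_zv_r\ge\frac1{2\Lambda}|\Delta_zv|^p-c|\Delta_z(v-v_r)|^p .
\]
So this part of \eqref{test} is at least $\frac1{2\Lambda}\mathfrak m(\{|z|>r\})-ce(r)$. By the inequalities of H\"older and Young, the part with $|z|\le r$ is bounded in absolute value by
\[
c\int_{B_r}\Big(\frac{|z|}r\Big)^{1-s}\Big(\frac{\|\Delta_zv\|_{L^p}}{|z|^s}\Big)^{p-1}e(r)^{\frac1p}\frac{dz}{|z|^N}\le ce(r).
\]
We conclude that
\begin{equation}\label{scales}
\mathfrak m(\{|z|>r\})\le C+c_*e(r),\qquad c_*=c_*(\data).
\end{equation}

\textbf{Step 3: Conclusion.} For small $\rho>0$ let $I(\rho)=\int\min\{|z|/\rho,1\}^{\sigma_0}d\mathfrak m$. This is finite, because $\|\Delta_zv\|_{L^p}\le C\min\{|z|^\alpha,1\}$ and $p(s-\alpha)<\sigma_0$. Multiply \eqref{scales} by $\sigma_0\rho^{-\sigma_0}r^{\sigma_0-1}$ and integrate over $0<r<\rho$. Fubini's theorem gives
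\[
I(\rho)\le C+\frac{c_*\sigma_0}{1-s-\sigma_0}I(\rho).
\]
We fix $\sigma_0$ so that the fraction is at most $\frac12$. Then $I(\rho)\le2C$. Letting $\rho\to0$, we obtain $\mathfrak m(\R^N)<\infty$, that is, $v\in W^{s,p}(\R^N)$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}(ii).}
We use a blow-up argument of the type introduced by Simon \cite{Si}. We may assume $\alpha\le s$. Fix $\alpha'\in(s,\min\{1,2s\})$. After scaling, we consider solutions in $B_1$ with $u\in C^\alpha(\overline{B_1})$ and $|u|\le1$ in $\R^N$. For $\epsilon>0$ put $\omega_\epsilon(\varrho)=\varrho^{\alpha'}+\epsilon\varrho^\alpha$ and
\[
\mathcal N_\epsilon(u)=\sup\left\{\frac{|\Delta_zu(x)|}{\omega_\epsilon\big(|z|/(1-|x|)\big)}:\ x\in B_1,\ 0<|z|\le\frac{1-|x|}2\right\}<\infty .
\]
We claim that $\mathcal N_\epsilon(u)$ is bounded independently of $u$ and $\epsilon$ when $|p-2|$ is small. Letting $\epsilon\to0$ then gives $u\in C^{\alpha'}_\loc(B_1)\subset W^{s,p}_\loc(B_1)$.

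If the claim is false, there are $p_k\to2$, $\epsilon_k>0$ and solutions $u_k$ with $\mathcal N_k:=\mathcal N_{\epsilon_k}(u_k)\to\infty$. Choose $(x_k,z_k)$ at which the quotient is at least $\mathcal N_k/2$, and put $\varrho_k=|z_k|/(1-|x_k|)$. Then $\mathcal N_k\varrho_k^{\alpha'}\le4$, so $\varrho_k\to0$. The functions
\[
v_k(y)=\frac{u_k(x_k+|z_k|y)-u_k(x_k)}{\mathcal N_k\,\omega_{\epsilon_k}(\varrho_k)}
\]
solve $(-\Delta_{p_k})^sv_k=0$ in $B_{1/\varrho_k}$, with $v_k(0)=0$ and $|v_k(z_k/|z_k|)|\ge\frac12$. On every fixed ball, for large $k$,
\[
|v_k(y)-v_k(y')|\le2\big(|y-y'|^\alpha+|y-y'|^{\alpha'}\big).
\]
Moreover, $|v_k(y)|\le4(1+|y|)^{\alpha'}$ on $\R^N$ for large $k$. For $|y|\le1/(2\varrho_k)$ this follows from the definition of $\mathcal N_k$, and for larger $|y|$ it follows from $|u_k|\le1$.

Hence a subsequence converges locally uniformly to a nonconstant function $v$ with the same growth. Since $\alpha>2s-1$ and $\alpha'<2s$, dominated convergence shows that $(-\Delta)^sv=0$ in $\R^N$ in the sense of distributions. By the Liouville theorem in \cite{F}, such a function with $\int|v|(1+|y|)^{-N-2s}dy<\infty$ is affine. As $\alpha'<1$, $v$ is constant, which is a contradiction.\qed

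\appendix
\section{The wave profile}

\noindent\textbf{Proof of Lemma \ref{lemprofile}.}
For a $1$-periodic Lipschitz function $W$, put
\[
H(z)=\int_0^1[W(\lambda+z)-W(\lambda)]^{p-1}d\lambda,\qquad z\in\R .
\]
This function is odd and $1$-periodic. Integrating out $z_2,\dots,z_N$ in \eqref{Sigma}, we find, with a positive constant $c$,
\begin{equation}\label{mean}
\bar\Sigma=c\int_0^\infty H(z)z^{-sp}dz=c\sum_{k=0}^\infty\int_0^{1/2}H(z)\big((k+z)^{-sp}-(k+1-z)^{-sp}\big)dz .
\end{equation}

Let $E=[0,\frac13]+\mathbb Z$, and consider the triangular wave $W$ with $W'=\mathbf 1_E-\frac13$. For $0<z<\frac12$ put $x=\min\{z,\frac13\}$ and $y=\max\{z,\frac13\}$. Then $0<x\le y<\frac12$ and
\[
W(\lambda+z)-W(\lambda)=|[\lambda,\lambda+z]\cap E|-xy .
\]
Over one period, the length $|[\lambda,\lambda+z]\cap E|$ equals $x$ on an interval of length $y-x$ and vanishes on an interval of length $1-x-y$. It has slope $\pm1$ on the two remaining intervals, each of length $x$. Therefore $H(z)=x^{p-1}G(x,y)$, where
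\[
G(x,y)=(y-x)(1-y)^{p-1}-(1-x-y)y^{p-1}+\frac{2x}p\big((1-y)^p-y^p\big).
\]
The function $G$ is affine in $x$, and
\[
G(0,y)=y(1-y)\big((1-y)^{p-2}-y^{p-2}\big),\qquad G(y,y)=2y\int_y^{1-y}\theta\big(\theta^{p-2}-y^{p-2}\big)d\theta .
\]
Both values have the strict sign of $p-2$. Hence so does $H$ on $(0,\frac12)$, and \eqref{mean} gives $\bar\Sigma\ne0$.

By dominated convergence, $\bar\Sigma$ remains nonzero after a sufficiently fine mollification of $W$. Replacing $W$ by $\theta W$ multiplies $\bar\Sigma$ by $[\theta]^{p-1}$, so a suitable $\theta\in\R$ gives $\bar\Sigma=4$.\qed

\end{document}
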